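\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sk}{^{(k)}}
\newcommand{\si}{^{(\infty)}}

\begin{document}

\title{An elementary proof of Toeplitz exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gao and Kunnawalkam Elayavalli that strong convergence passes from $C^\ast$-correspondences to their Toeplitz-Pimsner algebras. No uniqueness theorem is needed: the tools are the unilateral shift, the triangle inequality and the $C^\ast$-identity.
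\end{abstract}

\maketitle

\section{Introduction}

Since the work of Haagerup and Thorbj{\o}rnsen \cite{HT}, it has been important to know which constructions preserve strong convergence. Reduced free products do, by results of Skoufranis \cite{Sko} and Pisier \cite{Pis}. Gao and Kunnawalkam Elayavalli proved the same for the Toeplitz-Pimsner construction \cite[Theorem 1.1]{GKE}, and deduced it for amalgamated free products with varying amalgam, HNN extensions and operator-valued semicircular families. This note gives an elementary proof of their theorem, in its full generality.

\begin{thm}[Toeplitz exactness]\label{thm: main}
For $k \in \N \cup \{\infty\}$, let $\cH\sk$ be a $C^\ast$-correspondence over $A\sk$, and let $X\sk = (X_i\sk)_{i \in I}$ and $\xi\sk = (\xi_j\sk)_{j \in J}$ be tuples in $A\sk$ and $\cH\sk$. Suppose that $X\si$ generates $A\si$, that $\xi\si$ generates $\cH\si$, and that $(X\sk; \xi\sk) \to (X\si; \xi\si)$ strongly. Write $T\sk = (T_{\xi_j\sk})_{j \in J}$. Then, for every $\ast$-polynomial $P$,
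\begin{equation*}
\lim_{k \to \infty} \|P(X\sk, T\sk)\|_{\cT(\cH\sk)} = \|P(X\si, T\si)\|_{\cT(\cH\si)}.
\end{equation*}
\end{thm}

The hypothesis readily gives a $\ast$-homomorphism from $\cT(\cH\si)$ to an ultraproduct of the $\cT(\cH\sk)$, and the issue is its injectivity. In \cite{GKE} this is settled by the gauge-invariant uniqueness theorem of Fowler--Muhly--Raeburn \cite{FMR}. The later version in \cite[Lemma 2.2]{GJKPR} works on the Fock module and relies on Pimsner's theorem that the Fock representation is universal \cite{Pim}. In both cases a structure theorem carries the argument. The usual proofs of these theorems average over the gauge action and then analyze the fixed point algebra (see \cite[Section 4.6]{BO}, and \cite{Kak} for a shorter route). Hirshberg's proof of Pimsner's theorem \cite{Hir} instead uses a Wold decomposition and a chain of weak containments.

We replace all of this by two observations. Write a polynomial as $x = \sum_{m,n \le d} x_{m,n}$, where each term of $x_{m,n}$ consists of $m$ creation operators followed by $n$ annihilation operators. First,
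\begin{equation*}
\tfrac12 \max_{m,n} \|x_{m,n}\| \le \|x\| \le (d+1)^2 \max_{m,n} \|x_{m,n}\|.
\end{equation*}
Second, $\|x_{m,n}\|$ is the norm of a matrix over the coefficient algebra. So the coefficient algebra determines $\|x\|$ up to a factor polynomial in $d$, and passing to high powers of $x^\ast x$ removes that factor.

The same observations give a norm estimate whose constants do not depend on the correspondence. The terminology is that of Definition \ref{defn: Wick}.

\begin{col}\label{col: estimate}
Let $\cH$ be a $C^\ast$-correspondence over $A$, let $x \in \cT(\cH)$ have degree at most $d$, and let $N \ge 1$. The largest norm $\mu_N$ of a component of $(x^\ast x)^N$ is the norm of an explicit matrix over $A$, and
\begin{equation*}
2^{-\frac{1}{2N}}\, \mu_N^{\frac{1}{2N}} \le \|x\| \le (2Nd+1)^{\frac1N}\, \mu_N^{\frac{1}{2N}}.
\end{equation*}
\end{col}

This bears on the question, raised in \cite{JLNP}, of making Toeplitz exactness quantitative, although we do not derive a rate of convergence here. See \cite{Hay} for uniform results on reduced free products.

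\subsection*{Remarks to the reader}
The whole argument consists of Lemmas \ref{lem: components} and \ref{lem: Gram} and the proof that follows them. About $\cT(\cH)$ we use only its definition, which is the one in \cite{GKE}, including the fact that it contains $A$. Two closing remarks, not needed for the theorem, recover the compatibility with conditional expectations used in the applications in \cite{GKE}, and Pimsner's theorem itself.

\subsection*{Acknowledgments}
The ingredients have precedents. The ultraproduct homomorphism in Step 1 of the proof is that of \cite{GKE}. The strategy of proving strong convergence from an inequality with polynomial loss, by taking powers, is Pisier's \cite{Pis}. He used the Khintchine inequality of Ricard--Xu \cite{RX}, which belongs to a line of estimates going back to Haagerup \cite{Haa} and Buchholz \cite{Buc}. Tensoring creation operators with the shift appears in \cite{Hir}, and the formula in Lemma \ref{lem: Gram} is well known (see \cite[Lemma 2.1]{KPW}). Our contribution is to notice that for Toeplitz-Pimsner algebras the inequality required by Pisier's strategy follows by subtracting two matrix entries, and that this makes the uniqueness theorems unnecessary.

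\section{Preliminaries and Notations}

A \emph{$C^\ast$-correspondence} over a $C^\ast$-algebra $A$ is a right Hilbert $A$-module $\cH$ with a left action of $A$ by adjointable operators. We do not require $A$ to be unital, $\cH$ to be full, or the left action to be faithful or nondegenerate. Let $A^+$ be $A$ with a unit adjoined, acting as the identity on $\cH$. A tuple $(\xi_j)_{j \in J}$ \emph{generates} $\cH$ if the vectors $a\xi_j b$ with $a, b \in A^+$ span a dense subspace.

Ultraproducts are taken in the Banach space sense, so that $\|(y\sk)_\cU\| = \lim_\cU \|y\sk\|$. An ultraproduct of closed subspaces is a closed subspace of the ultraproduct.

\begin{defn}[{\cite[Definition 2.1]{GKE}}]\label{defn: strong}
In the setting of Theorem \ref{thm: main}, $(X\sk; \xi\sk) \to (X\si; \xi\si)$ \emph{strongly} if, for all $\ast$-polynomials $P, Q$ and all $j_1, j_2 \in J$, each of the following quantities converges to its value at $k = \infty$:
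\begin{enumerate}
\item[(a)] $\|P(X\sk)\|$;
\item[(b)] $\|P(X\sk) - \langle \xi_{j_1}\sk, Q(X\sk)\xi_{j_2}\sk\rangle\|$.
\end{enumerate}
\end{defn}

The constant term of $Q$ acts on $\cH\sk$ as a scalar. All other polynomials are taken without constant term. This loses nothing in the unital setting, where one may add $1$ to the tuples $X\sk$.

\begin{defn}[{\cite[Definition 2.3]{GKE}}]\label{defn: Toeplitz}
The \emph{Toeplitz-Pimsner algebra} $\cT(\cH)$ is the universal $C^\ast$-algebra generated by $A$ and the range of a linear map $\xi \mapsto T_\xi$ on $\cH$ such that
\begin{equation*}
T_{a\xi b} = aT_\xi b, \qquad T_\xi^\ast T_\eta = \langle \xi, \eta\rangle \qquad (a, b \in A^+,\ \xi, \eta \in \cH).
\end{equation*}
\end{defn}

As usual, $A$ is a subalgebra of $\cT(\cH)$. Indeed, the relations hold for the left action of $A$ and the operators $\zeta \mapsto \xi \otimes \zeta$ on the Fock module $A \oplus \cH \oplus \cH^{\otimes 2} \oplus \cdots$, and $A$ acts faithfully on the first summand. In particular, $\|T_\xi\| = \|\xi\|$.

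\begin{defn}\label{defn: Wick}
Put $C_0 = A$, and for $m \ge 1$ let $C_m$ be the set of products $T_{\zeta_1} \cdots T_{\zeta_m}$ with $\zeta_1, \dots, \zeta_m \in \cH$. Let $W_{m,n}$ be the space of finite sums $\sum_l u_l v_l^\ast$ with $u_l \in C_m$ and $v_l \in C_n$. We say that $x \in \cT(\cH)$ has \emph{degree at most $d$} if
\begin{equation}\label{eqn: Wick}
x = \sum_{m,n=0}^d x_{m,n}, \qquad x_{m,n} \in W_{m,n},
\end{equation}
and we call the $x_{m,n}$ its \emph{components}.
\end{defn}

The defining relations give $C_m C_n \subset C_{m+n}$, and $C_m^\ast C_n \subset C_{n-m}$ for $m \le n$. Hence
\begin{equation*}
W_{m,n}^\ast = W_{n,m}, \qquad W_{m,n} W_{p,q} \subset W_{m+p-r,\, n+q-r}, \quad \text{where } r = \min(n,p).
\end{equation*}
So if $x$ and $y$ have degrees at most $d$ and $e$, then $x^\ast$ and $xy$ have degrees at most $d$ and $d+e$. The elements of finite degree therefore form a $\ast$-subalgebra. It contains $ab$ and $T_\xi b$ for $a, b \in A$ and $\xi \in \cH$. Letting $b$ run through an approximate unit, we see that it is dense in $\cT(\cH)$.

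\section{Proof of the Main Results}

In the two lemmas, $\cH$ is any $C^\ast$-correspondence over any $C^\ast$-algebra $A$.

\begin{lem}\label{lem: components}
For $x$ as in \eqref{eqn: Wick}, we have $\|x_{m,n}\| \le 2\|x\|$ for all $m, n$. In particular, the components of $x$ are unique.
\end{lem}

\begin{proof}
Represent $\cT(\cH)$ faithfully on a Hilbert space $K$, and let $S$ be the unilateral shift on $\ell^2 = \ell^2(\{0, 1, 2, \dots\})$. Since $S^\ast S = 1$, the operators $a \otimes 1$ and $T_\xi \otimes S$ satisfy the relations in Definition \ref{defn: Toeplitz}. They define a representation $\delta$ of $\cT(\cH)$ on $K \otimes \ell^2$, and
\begin{equation*}
\delta(x) = \sum_{p,q=0}^d x_{p,q} \otimes S^p S^{\ast q}.
\end{equation*}
The matrix of $S^p S^{\ast q}$ has ones at the positions $(p+l, q+l)$, $l \ge 0$, and zeros elsewhere. So, for $m, n \le d$, the $(m,n)$ entry of $\delta(x)$ is
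\begin{equation*}
z_{m,n} = x_{m,n} + x_{m-1,n-1} + x_{m-2,n-2} + \cdots,
\end{equation*}
where anything with a negative index is zero. Thus $x_{m,n} = z_{m,n} - z_{m-1,n-1}$, and each entry has norm at most $\|\delta(x)\| \le \|x\|$.
\end{proof}

\begin{lem}\label{lem: Gram}
A $\ast$-homomorphism $\rho$ from $\cT(\cH)$ to a $C^\ast$-algebra which is injective on $A$ is isometric on every $W_{m,n}$.
\end{lem}

\begin{proof}
Write $y \in W_{m,n}$ as $UV^\ast$, where $U = (u_1, \dots, u_s)$ and $V = (v_1, \dots, v_s)$ are rows with entries in $C_m$ and $C_n$. Then $|U| = (U^\ast U)^{1/2}$ and $|V| = (V^\ast V)^{1/2}$ lie in $\M_s(A)$. The $C^\ast$-identity gives $\|UZ\| = \big\||U|Z\big\|$ for every matrix $Z$ with $s$ rows, and likewise for $V$. Hence
\begin{equation}\label{eqn: Gram}
\|y\| = \big\||U|V^\ast\big\| = \big\|V|U|\big\| = \big\||V|\,|U|\big\|.
\end{equation}
The same computation for the rows $\rho(U)$ and $\rho(V)$ gives $\|\rho(y)\| = \|\rho(|V|\,|U|)\|$. Finally, $\rho$ applied entrywise is injective on $\M_s(A)$, and so is isometric there.
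\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We omit the superscript $(\infty)$. Let $\cU$ be a free ultrafilter on $\N$, and put $B = \prod_\cU \cT(\cH\sk)$. The sequences $(X_i\sk)_k$ are bounded by condition (a) of Definition \ref{defn: strong}, and the sequences $(\xi_j\sk)_k$ by condition (b) with $P = 0$ and $Q = 1$. Put $t_j = (T_{\xi_j\sk})_\cU$. It suffices to find an isometric $\ast$-homomorphism $\rho: \cT(\cH) \to B$ with
\begin{equation*}
\rho(X_i) = (X_i\sk)_\cU, \qquad \rho(T_{\xi_j}) = t_j.
\end{equation*}
Indeed, $\|P(X\sk, T\sk)\|$ then tends to $\|P(X, T)\|$ along every free ultrafilter.

\smallskip
\emph{Step 1: construction of $\rho$.} By (a), there is an embedding $\pi: A \to B$ with $\pi(X_i) = (X_i\sk)_\cU$. Extend it unitally to $A^+ \to B^+$. Condition (b) gives
\begin{equation*}
\|\pi(c) - t_{j_1}^\ast \pi(a) t_{j_2}\| = \|c - \langle \xi_{j_1}, a\xi_{j_2}\rangle\|
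\end{equation*}
for $c = P(X)$ and $a = Q(X)$, and hence, by continuity, for all $c \in A$ and $a \in A^+$. Choosing $c$ so that the right side vanishes, we get $t_{j_1}^\ast \pi(a) t_{j_2} = \pi(\langle \xi_{j_1}, a\xi_{j_2}\rangle)$. Therefore the formula
\begin{equation*}
t\Big(\sum_l a_l \xi_{j_l} b_l\Big) = \sum_l \pi(a_l)\, t_{j_l}\, \pi(b_l) \qquad (a_l, b_l \in A^+)
\end{equation*}
satisfies $t(\zeta)^\ast t(\eta) = \pi(\langle \zeta, \eta\rangle)$. So $t$ is well defined and isometric, and it extends to a linear bimodule map on $\cH$ with the same property. Definition \ref{defn: Toeplitz} now gives $\rho$, with $\rho|_A = \pi$ and $\rho(T_\zeta) = t(\zeta)$.

\smallskip
\emph{Step 2: Lemma \ref{lem: components} passes to the ultraproduct.} By construction, $\pi$ takes values in the closed subspace $\prod_\cU A\sk$, and $t$ in the closed subspace $\prod_\cU \{T_\zeta : \zeta \in \cH\sk\}$. So, if $x$ is as in \eqref{eqn: Wick}, multiplying out representatives gives $\rho(x_{m,n}) = (x_{m,n}\sk)_\cU$, with $x_{m,n}\sk$ in the space $W_{m,n}$ of $\cT(\cH\sk)$. Applying Lemma \ref{lem: components} for each $k$, we obtain
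\begin{equation}\label{eqn: key}
\|\rho(x_{m,n})\| = \lim_\cU \|x_{m,n}\sk\| \le 2\lim_\cU \Big\|\sum_{p,q=0}^d x_{p,q}\sk\Big\| = 2\|\rho(x)\|.
\end{equation}

\smallskip
\emph{Step 3: taking powers.} Let $x$ have degree at most $d$. By Lemma \ref{lem: Gram} and \eqref{eqn: key},
\begin{equation*}
\|x\| \le \sum_{m,n=0}^d \|x_{m,n}\| = \sum_{m,n=0}^d \|\rho(x_{m,n})\| \le 2(d+1)^2\|\rho(x)\|.
\end{equation*}
Applied to $(x^\ast x)^N$, which has degree at most $2Nd$, this reads
\begin{equation*}
\|x\|^{2N} \le 2(2Nd+1)^2\,\|\rho(x)\|^{2N}.
\end{equation*}
Taking $2N$-th roots and letting $N \to \infty$ gives $\|x\| \le \|\rho(x)\|$. As $\rho$ is contractive and the elements of finite degree are dense, $\rho$ is isometric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{col: estimate}]
The matrix is given by \eqref{eqn: Gram}. Lemma \ref{lem: components} and the triangle inequality, applied to $(x^\ast x)^N$, give $\frac12\mu_N \le \|x\|^{2N} \le (2Nd+1)^2\mu_N$.
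\end{proof}

\begin{rmk}
The canonical conditional expectation $E: \cT(\cH) \to A$ is the $(0,0)$ entry of $\delta$, and it sends an element $x$ of finite degree to $x_{0,0}$. By Step 2, $\rho(x) = (x\sk)_\cU$ implies $\rho(E(x)) = (E\sk(x\sk))_\cU$ for such $x$, and so for all $x$ by continuity. This is the refinement in \cite[Remark 3.1]{GKE}, which is used there for amalgamated free products.
\end{rmk}

\begin{rmk}
Step 3 applies to any $\ast$-homomorphism $\rho$ which is injective on $A$ and satisfies $\|\rho(x_{m,n})\| \le 2\|\rho(x)\|$ for all $x$ of finite degree. This reproves Pimsner's theorem \cite[Theorem 3.4]{Pim} that the representation $\lambda$ of $\cT(\cH)$ on the Fock module is faithful. For brevity we assume the left action is nondegenerate, so that $A \otimes_A \cH = \cH$.

For $y \in W_{m,n}$, let $\hat{y}: \cH^{\otimes n} \to \cH^{\otimes m}$ be the restriction of $\lambda(y)$. Then $\lambda(y)$ vanishes on $\cH^{\otimes p}$ for $p < n$ and equals $\hat{y} \otimes 1$ on $\cH^{\otimes n} \otimes \cH^{\otimes l}$, so $\|\lambda(y)\| = \|\hat{y}\|$. If $Z_{m,n}: \cH^{\otimes n} \to \cH^{\otimes m}$ denotes the $(m,n)$ block of $\lambda(x)$, then, as in Lemma \ref{lem: components},
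\begin{equation*}
\hat{x}_{m,n} = Z_{m,n} - Z_{m-1,n-1} \otimes 1_\cH.
\end{equation*}
Hence $\|\lambda(x_{m,n})\| \le 2\|\lambda(x)\|$, and $\lambda$ is isometric.
\end{rmk}

\end{document}
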